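\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\DeclareMathOperator*{\opt}{opt}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}\newtheorem*{remark}{Remark}

\title{Optimal extinction and survival of multitype branching processes at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

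\begin{abstract}
We study multitype Galton--Watson processes whose offspring laws are chosen by a controller who observes the population and acts on all individuals at once. The deterministic control problem for the mean locates the critical threshold. We show that it gives wrong answers at and near this threshold, because feedback turns demographic noise into a drift. When the mean is optimized by a non-degenerate constant control, the optimal probability of survival up to time $n$ is equivalent to $h(z)n^{-\theta}$, instead of Kolmogorov's order $1/n$. The exponent $\theta$ is given by a linear-quadratic problem. The order is $1/\log n$ if $\theta=0$, and the critical population can be kept alive forever if $\theta<0$. The same exponent determines the optimal extinction rate and the limiting quasi-stationary distribution near criticality. Finally, for finitely many controls with separated mean matrices, survival at criticality is possible whenever the Lagarias--Wang finiteness property fails.
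\end{abstract}

\section{Introduction}

Consider a population $(Z_n)_{n\ge0}$ with $d$ types, started from $z\in\ZZ_+^d$, whose offspring laws depend on a control $\alpha_n$ chosen in view of $Z_0,\dots,Z_n$. Let $\tau$ be its extinction time. The basic control problems are described by the value functions
\begin{equation}\label{eq:values}
w_n(z)=\opt_\alpha\,\P^\alpha_z(\tau>n),\qquad v_\beta(z)=\opt_\alpha\,\E^\alpha_z\Big[\sum_{n<\tau}e^{\beta n}\Big],
\end{equation}
where $\opt$ is a supremum if the controller favors survival and an infimum if the controller favors extinction.

For single-type non-linear branching processes in continuous time, Champagnat and Claisse~\cite{CC} proved that the infinite horizon value function blows up when $\beta$ reaches the best absorption rate among the quasi-stationary distributions (QSD) of Markov controls, and they described the blow-up. This leaves the optimal rate itself to be determined. For structured populations, such as tumors, pests or metapopulations, the usual approach is to optimize the mean, which solves $z_{n+1}=z_nM(a_n)$ for the mean matrices $M(a)$; see~\cite{CGG} for the continuous-time analogue. If the optimal growth factor of the mean is $e^{-\eps}$, the classical theorems of Kolmogorov and Yaglom~\cite{AN} lead one to expect that
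\begin{equation}\label{eq:heur}
\text{the optimal extinction rate is }\eps,\qquad\text{and}\qquad w_n(z)\asymp 1/n\ \text{ if }\eps=0.
\end{equation}

The goal of this article is to show that~\eqref{eq:heur} is false for feedback controls, and to find what replaces it. The mechanism is the following. The value $V$ of the deterministic problem is a supremum or an infimum of linear forms, hence is convex or concave. In a population of size $N$, the proportions of the types fluctuate by $N^{-1/2}$. By Jensen's inequality, $V(Z_n)$ then gains or loses an amount of order one per generation, which only a controller who sees the fluctuations can collect. This is exactly the order at which a drift competes with critical branching. We prove that, for the purposes of~\eqref{eq:values}, the optimally controlled population behaves as the diffusion with generator
\begin{equation}\label{eq:G}
\Gc f(x)=b\,\big(xf''(x)+\kappa f'(x)\big),
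\end{equation}
where $\kappa$ is computed from the Hessian of $V$. With $\theta=1-\kappa$, the two statements of~\eqref{eq:heur} become
\[
\text{optimal rate}=\big(\max(\theta,0)+o(1)\big)\,\eps,\qquad w_n(z)\sim \text{const}\cdot h(z)\,n^{-\theta}\quad(\eps=0,\ \theta>0).
\]
The effect is large in simple models. For a treatment shared between $d$ types we find $\theta=d$. For a resource shared between $d$ types we find $\theta=2-d$, so that a critical population can be kept alive forever if and only if $d\geq3$.

Branching decision processes in which each individual receives its own control go back to~\cite{Pliska,RW}. They keep the branching property, which a common feedback control destroys. Open-loop controls give branching processes in varying environment, studied in~\cite{DHKP}. Mannor and Xu~\cite{MX} showed, for a different control acting on the whole population, that the deterministic problem decides survival away from criticality. The closest works concern uncontrolled near-critical chains. The role of the ratio of drift to variance is due to Lamperti~\cite{Lamperti}. Criteria of recurrence and transience for multitype processes were given by Klebaner~\cite{Klebaner} and Kersting~\cite{Kersting}, and tails of hitting times in dimension one are studied in~\cite{Adam,DKW}. There the drift is prescribed. Here it is produced by the optimization, and the estimates must hold for all competing controls. We borrow from~\cite{Kersting} the idea of a Lyapunov function combining the size of the population with its distance to a ray, and from~\cite{Willems} that of a storage function. That an adaptive choice between recurrent rules can produce transience is known for random walks~\cite{PPS}.

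Section~\ref{sec:model} defines the processes, locates the threshold and introduces $\kappa$. The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:det} deals with the deterministic problem. Section~\ref{sec:red} contains the key estimate, which compares the controlled chain with~\eqref{eq:G}. The main results are proved in Section~\ref{sec:proof}.

\section{Controlled multitype branching processes}\label{sec:model}

\subsection{Definition and first properties}

Populations are row vectors, $|z|$ is their $\ell^1$ norm, and $E=\ZZ_+^d\setminus\{0\}$. The control space $A$ is a compact subset of a Euclidean space, whose norm is also written $|\cdot|$. For $a\in A$ and $1\le i\le d$, let $p_i(a,\cdot)$ be a probability measure on $\ZZ_+^d$, with mean the $i$-th row of $M(a)$ and covariance matrix $\Sigma_i(a)$. Given the past and $\alpha_n=a$, the individuals of generation $n$ are replaced independently by their offspring, with law $p_i(a,\cdot)$ for type $i$. We call $P^a$ the resulting transition kernel. A control may depend on the whole past and may be randomized. It is \emph{Markov} if $\alpha_n$ is a fixed function of $Z_n$, and \emph{open-loop} if it is deterministic. The letters $c,C$ denote positive constants which may change from line to line.

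\begin{hypothesis}\label{hyp:pop}
(i) The maps $a\mapsto p_i(a,j)$ are continuous, and $\sup_a\sum_j|j|^rp_i(a,j)<\infty$ for all $r\geq1$.\\
(ii) For all $a$ and $i$, $p_i(a,0)>0$, $p_i(a,\{|j|\ge2\})>0$, and $M(a)$ has positive entries.
\end{hypothesis}

This hypothesis is in force throughout. It implies that $a\mapsto P^au(z)$ is continuous when $u$ has polynomial growth. By Rosenthal's inequality, $Z_1=zM(a)+\xi$ with $\E|\xi|^r\le C_r|z|^{r/2}$. Moreover, there is $p_0>0$ such that
\begin{equation}\label{eq:p0}
P^a(z,\{0\})\ge p_0^{|z|},\qquad P^a\big(z,\{z':|z'|\ge2|z|\}\big)\ge p_0^{|z|}.
\end{equation}

We treat both problems at once. We set $s=+1$ and $\opt=\sup$ for survival, and $s=-1$ and $\opt=\inf$ for extinction. With $Tu=\opt_aP^au$, dynamic programming gives $w_n=T^n\one_E$.

For a word $\ww=a_1\cdots a_n$, put $M_\ww=M(a_1)\cdots M(a_n)$. The entries of $M_\ww$ are comparable with each other, uniformly in $\ww$, hence with its spectral radius $\rho(M_\ww)$. Let $\rho_+$ and $\rho_-$ be the limits of $\max_{|\ww|=n}\|M_\ww\|^{1/n}$ and $\min_{|\ww|=n}\|M_\ww\|^{1/n}$, that is, the joint and lower spectral radii.

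\begin{proposition}\label{prop:threshold}
If $\rho_+<1$, extinction is almost sure under every control, and if $\rho_->1$, it is so under none. If $\rho_+>1$, some periodic control gives survival with positive probability, and if $\rho_-<1$, some periodic control gives almost sure extinction. If $\rho_+=1$, every open-loop control gives almost sure extinction.
\end{proposition}

\begin{proof}
By~\eqref{eq:p0}, extinction occurs a.s.\ on $\{\liminf|Z_n|<\infty\}$. If $\rho_+=1$, then $\rho(M_\ww)\le1$, so the products are bounded, and Fatou's lemma gives the last claim. The claims on periodic controls follow from the classical criterion~\cite[Ch.~V]{AN}, applied to a word with $\rho(M_\ww)>1$, resp.\ $<1$.

If $\rho_+<r<1$, the function $V_r(z)=\sup_\ww r^{-|\ww|}|zM_\ww|$ is Lipschitz and satisfies $P^aV_r(z)\le rV_r(z)+C|z|^{1/2}$. By~\eqref{eq:p0}, $(V_r+k\one_E)(Z_n)$ is a supermartingale for large $k$, so $(Z_n)$ is a.s.\ bounded. If $\rho_->r>1$, define $V_r$ with an infimum. It is Lipschitz, comparable with $|z|$, and $V_r(zM(a))\ge rV_r(z)$. Thus $V_r(Z_1)\ge\sqrt r\,V_r(z)$ with probability at least $1-C/|z|$. Iterating gives survival from large states, and then from all states by~\eqref{eq:p0}.
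\end{proof}

\subsection{The exponent $\kappa$}

The next hypothesis says that the problem is critical, and that the mean is optimized by a constant control, labelled $0$, in a non-degenerate way.

\begin{hypothesis}\label{hyp:main}
(i) Near $0$, the set $A$ coincides with a linear subspace $U$, possibly $\{0\}$. On a neighborhood of $0$ in $U$, the map $M(\cdot)$ is $C^3$ and the maps $\Sigma_i(\cdot)$ are Lipschitz.\\
(ii) $\rho(M(0))=1$, and there is $c_0>0$ such that, for all words,
\[
s\log\rho\big(M(a_1)\cdots M(a_n)\big)\le-c_0\big(|a_1|^2+\dots+|a_n|^2\big).
\]
\end{hypothesis}

Write $M=M(0)$, and let $M'$, $M''$ be the derivatives of $M(\cdot)$ at $0$. Let $\pi M=\pi$ and $M\eta=\eta$ be the positive eigenvectors with $|\pi|=1$ and $\pi\eta=1$. Every $z\in\R_+^d\setminus\{0\}$ can be written
\[
z=N(\pi+y),\qquad N=z\eta,\quad y\eta=0,
\]
and $y$ stays in a compact set. The value of the deterministic problem is
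\[
V(z)=\opt_{\mathbf a}\ zM(a_0)M(a_1)\cdots\eta ,
\]
where $\mathbf a=(a_n)$ ranges over the finitely supported sequences in $A$. This is a Barabanov norm if $s=1$ and an antinorm if $s=-1$~\cite{Barabanov,GP}. For $y\eta=0$ and $\mathbf a\in\ell^2(\ZZ_+;U)$, the second variation is
\[
J_2(y,\mathbf a)=\sum_{n\ge0}\Big(\tilde y_nM'[a_n]\eta+\tfrac12\pi M''[a_n,a_n]\eta\Big),\qquad \tilde y_0=y,\quad \tilde y_{n+1}=\tilde y_nM+\pi M'[a_n].
\]

\begin{proposition}\label{prop:V}
Under Hypothesis~\ref{hyp:main}, the function $V$ is positively homogeneous, Lipschitz and comparable with $|z|$, and $V(z)=\opt_aV(zM(a))$. The function $q(y)=\opt_{\mathbf a}J_2(y,\mathbf a)$ is a quadratic form with $sq\ge0$, and
\[
V(\pi+y)=1+q(y)+O(|y|^3).
\]
Moreover, $q\equiv0$ if and only if $M'[a]\eta=0$ for all $a\in U$.
\end{proposition}

Extend $q$ to $\R^d$ by $q(z)=q(z-(z\eta)\pi)=\frac12zQz^{T}$, with $Q$ symmetric, and set
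\begin{equation}\label{eq:kappa}
\Sigma=\sum_i\pi_i\Sigma_i(0),\qquad b=\tfrac12\eta^T\Sigma\eta>0,\qquad \kappa=\frac{\tr(\Sigma Q)}{\eta^T\Sigma\eta},\qquad\theta=1-\kappa .
\end{equation}
Then $s\kappa\ge0$. If $\Sigma$ is positive definite, $\kappa\neq0$ unless $M'[a]\eta=0$ for all $a\in U$. Finally, we fix a Markov control $\ab$ which is optimal for the deterministic problem, that is, $V(zM(\ab(z)))=V(z)$ for all $z$.

\section{Main results}\label{sec:main}

\subsection{Optimal survival probability and extinction rate}

For $\theta>0$, let $\Phi(v)=\Gamma(1+\theta)^{-1}\int_0^v\exp(-r^{1/\theta})\,dr$. This function is concave and increases from $0$ to $1$.

\begin{theorem}\label{thm:K}
Assume Hypothesis~\ref{hyp:main}.

(i) If $\theta>0$, there is a unique function $h$, positive on $E$ and null at $0$, such that $Th=h$ and $h(z)\sim V(z)^\theta$ as $|z|\to\infty$. Uniformly in $z\in E$,
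\[
w_n(z)\sim\Phi\Big(\frac{h(z)}{(bn)^\theta}\Big)\quad\text{as }n\to\infty .
\]
In particular, $w_n(z)\sim h(z)/\big(\Gamma(1+\theta)(bn)^\theta\big)$ for fixed $z$.

(ii) If $\theta=0$, there is a unique such function with $h(z)\sim\log|z|$, and $w_n(z)\sim h(z)/\log n$ for every $z\in E$.

(iii) If $\theta<0$, then $\P^{\ab}_z(\tau=\infty)>0$ for every $z\in E$, and this probability tends to $1$ as $|z|\to\infty$.

Statements (i) and (ii) also hold for $\P_z^{\ab}(\tau>n)$, with $T$ replaced by $P^{\ab}$.
\end{theorem}

Hence, for $s=1$, the critical population can be kept alive if and only if $\kappa>1$.

To move below the threshold, keep each child independently with probability $e^{-\eps}$, where $\eps\in[0,1]$. The kernels $P^a_\eps$ of this process have mean matrices $e^{-\eps}M(a)$, and~\eqref{eq:p0} holds uniformly in $\eps$. Its optimal extinction rate from $z\in E$ is the critical discount $\lambda(\eps)=\sup\{\beta:v_\beta(z)<\infty\}$. A QSD for the control $\ab$ is a probability measure $\nu$ on $E$ such that $\nu P_\eps^{\ab}=e^{-\lambda}\nu$ on $E$, and $\lambda$ is its absorption rate. We write $\theta^+=\max(\theta,0)$.

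\begin{theorem}\label{thm:QSD}
Under Hypothesis~\ref{hyp:main}, $\lambda(\eps)/\eps\to\theta^+$ as $\eps\downarrow0$, for every $z\in E$. For small $\eps>0$, the control $\ab$ has a QSD with finite moments of all orders. For any choice $\nu_\eps$ of such QSDs, the absorption rates satisfy $\lambda_\eps/\eps\to\theta^+$. Moreover, if $Z$ has law $\nu_\eps$, then $\eps Z$ converges in law to $bG\pi$, where $G$ has the Gamma distribution with shape $\max(1,\kappa)$ and scale $1$.
\end{theorem}

\begin{remark}
Open-loop controls cannot do this. With $m_k=\E|Z_k|$, the first and second moment methods give
\[
c\Big(\sum_{k\le n}1/m_k\Big)^{-1}\le\P(\tau>n)\le m_n .
\]
Here $m_k\le Ce^{-\eps k}$ if $s=1$, and $m_k\ge ce^{-\eps k}$ if $s=-1$, and both bounds hold for the constant control. So the best open-loop rate is $\eps$. For $s=-1$ and $\eps=0$, no open-loop control does better than $c/n$.
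\end{remark}

\subsection{Extinction-oriented problems}

Hypothesis~\ref{hyp:main} is natural when the control is a treatment which changes the mortality of each type. Let $M$ be a positive matrix with $\rho(M)=1$, and put $\mu_i=\pi_i\eta_i$. Let $B\subset\R^d$ be a polytope of doses containing $0$. Suppose that the mean matrix under the dose $u\in B$ is $\diag(e^{-u_i})M$, and that the covariances are Lipschitz in $u$. The gradient at $0$ of the logarithm of the spectral radius is $-\mu$. So, if $0$ is the best constant dose, then $\mu\cdot u\le0$ on $B$.

\begin{proposition}\label{prop:drug}
Suppose that $\mu\cdot u\le0$ on $B$, and that $0$ lies in the relative interior of the face $F=\{u\in B:\mu\cdot u=0\}$. Then, after a change of parameter, Hypothesis~\ref{hyp:main} holds with $s=-1$. If $\dim F=d-1$, then
\[
\theta=\frac{1}{\eta^T\Sigma\eta}\sum_{i}\frac{\eta_i}{\pi_i}\,\Sigma_{ii},
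\]
where $\Sigma_{ii}$ are the diagonal entries of $\Sigma$.
\end{proposition}

If the numbers of children of each type are independent Poisson variables, then $\Sigma=\diag(\pi)$. If in addition $M$ is stochastic, we find $\theta=d$. Feedback then replaces $1/n$ by $1/n^d$, and multiplies the near-critical extinction rate by $d$. For $d\ge2$, it makes the mean extinction time finite at criticality, which no open-loop control does.

\subsection{Survival-oriented problems}

Suppose that a parent of type $i$ has a Poisson number of children with mean $\sqrt{r_i}$, with independent uniform types. The controller chooses the resources $r_i$ near $1$, subject to $\sum_ir_i=d$. We parametrize
\[
(\sqrt{r_i})_i=a+\sqrt{1-|a|^2/d}\;(1,\dots,1),\qquad \sum_i a_i=0 .
\]
The mean matrices have rank one, and $\rho(M_\ww)=\prod_j\sqrt{1-|a_j|^2/d}$. So Hypothesis~\ref{hyp:main} holds with $s=1$. By the Cauchy--Schwarz inequality, $V(z)=(d\sum_iz_i^2)^{1/2}$ near the diagonal. Since $\Sigma=I/d$, we get $\kappa=d-1$. Thus $w_n$ has order $1/\log n$ for $d=2$, and survival is possible for $d\ge3$.

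Our last result concerns the opposite situation to Hypothesis~\ref{hyp:main}, in which no periodic control optimizes the mean. Survival is then possible whatever the size of the variances.

\begin{theorem}\label{thm:aper}
Suppose that $A$ is finite, that the $\Sigma_i(a)$ are positive definite, and that the cones of column vectors $M(a)\R_+^d$, $a\in A$, meet pairwise only at $0$. If $\rho_+=1$ and $\rho(M_\ww)<1$ for every non-empty word $\ww$, then from every $z\in E$ some control gives $\P(\tau=\infty)>0$.
\end{theorem}

The last assumption is the failure of the finiteness property of Lagarias and Wang~\cite{LW}, first shown to occur in~\cite{BM}. Jenkinson and Pollicott~\cite[Thm.~1]{JP} give uncountably many pairs of positive $2\times2$ matrices which lack this property and have separated cones. Our results do not cover optimal controls of period at least two, nor decisions taken in continuous time.

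\section{The deterministic control problem}\label{sec:det}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Since $M^n\to\eta\pi$, we have $\pi M_\ww\eta=\lim_n\rho(M_\ww M^n)$. Setting
\[
J(y,\mathbf a)=\log\big((\pi+y)M(a_0)M(a_1)\cdots\eta\big),
\]
we obtain from Hypothesis~\ref{hyp:main} that
\begin{equation}\label{eq:J0}
sJ(0,\mathbf a)\le-c_0\|\mathbf a\|^2 ,
\end{equation}
where $\|\mathbf a\|$ is the $\ell^2$ norm. In particular, $V(\pi)=1$ and $\pi M'[a]\eta=0$ for $a\in U$. The vectors $M_\ww\eta$ have comparable entries. They are bounded if $s=1$. If $s=-1$, they are bounded below, and only those with $zM_\ww\eta\le z\eta$ matter in $V(z)$. Hence $V$ is Lipschitz and comparable with $|z|$. The equation $V(z)=\opt_aV(zM(a))$ follows from the definition.

Let $y_n$ be the $y$-coordinate of $(\pi+y)M(a_0)\cdots M(a_{n-1})$. Choose a Euclidean norm on $\{y\eta=0\}$ with $\|yM\|\le\vartheta\|y\|$ for some $\vartheta<1$. Since $M(a)=M+O(|a|)$ on $A$,
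\begin{equation}\label{eq:contr}
\|y_{n+1}\|\le\vartheta\|y_n\|+C|a_n|.
\end{equation}
So $\sum_n|y_n|^2\le Cr^2$, where $r=|y|+\|\mathbf a\|$. We have $J=\sum_n\log((\pi+y_n)M(a_n)\eta)$. For small $r$, Taylor's formula gives
\begin{align*}
\log\big((\pi+y_n)M(a_n)\eta\big)&=y_nM'[a_n]\eta+\tfrac12\pi M''[a_n,a_n]\eta+O\big(|a_n|^2(|a_n|+|y_n|)\big),\\
y_{n+1}&=y_nM+\pi M'[a_n]+O\big(|a_n|(|a_n|+|y_n|)\big).
\end{align*}
Therefore $\sum_n|y_n-\tilde y_n|\le Cr^2$, and
\begin{equation}\label{eq:JJ2}
J(y,\mathbf a)=J_2(y,\mathbf a)+O(r^3).
\end{equation}
The form $J_2$ is bounded, $J_2(y,0)=0$, and scaling in~\eqref{eq:J0} gives $sJ_2(0,\mathbf a)\le-c_0\|\mathbf a\|^2$. So $J_2(y,\cdot)$ has a unique optimizer, which is linear in $y$, and $q$ is a quadratic form with $sq\ge0$. It vanishes if and only if the cross terms $yM^nM'[a]\eta$ do, that is, if and only if $M'[a]\eta=0$ for all $a\in U$.

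Using truncations of the optimizer in~\eqref{eq:JJ2}, we get $s\log V(\pi+y)\ge sq(y)-C|y|^3$ for small $y$. Conversely, it suffices to consider the sequences with $sJ(y,\mathbf a)\ge0=J(y,0)$. Since $\pi+y$ lies between $(1\pm C|y|)\pi$, we have $|J(y,\mathbf a)-J(0,\mathbf a)|\le C|y|$. So $\|\mathbf a\|^2\le C|y|$ by~\eqref{eq:J0}. Then~\eqref{eq:JJ2} applies and gives
\[
0\le-c_0\|\mathbf a\|^2+C|y|\|\mathbf a\|+Cr^3,
\]
whence $\|\mathbf a\|\le C|y|$. Thus $s\log V(\pi+y)\le sq(y)+C|y|^3$. The expansion extends to all $y$ by boundedness.
\end{proof}

Let $\Delta(z,a)=s\big(V(z)-V(zM(a))\big)\ge0$ be the loss caused by the control $a$. Define
\[
A_s(z)=A,\qquad A_{-s}(z)=\{a\in A:\Delta(z,a)=0\}.
\]
Both sets contain $\ab(z)$. To bound $Tu(z)$ and $P^{\ab}u(z)$ from above, it suffices to bound $P^au(z)$ for all $a\in A_+(z)$. To bound them from below, it suffices to do so for all $a\in A_-(z)$. From now on, $\delta=1/8$.

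\begin{lemma}\label{lem:S}
There is a Lipschitz, positively homogeneous function $S$ with $0\le S\le V/2$ and $S(\pi+y)=q_S(y)+O(|y|^3)$ for a quadratic form $q_S$, such that
\begin{equation}\label{eq:S}
S(zM(a))-S(z)\le\Delta(z,a)-cND,\qquad\text{where }D=|y|^2+|a|^2 .
\end{equation}
The functions $R_\pm=V\pm(1+V)^{-\delta}S$ are Lipschitz and comparable with $|z|$. For large $N$ and $a\in A_\pm(z)$,
\begin{equation}\label{eq:R}
\pm\big(R_\pm(zM(a))-R_\pm(z)\big)\le-cN^{1-\delta}D .
\end{equation}
\end{lemma}

\begin{proof}
The matrices $e^{sc_0|a|^2/2}M(a)$ satisfy Hypothesis~\ref{hyp:main} with the constant $c_0/2$. Let $W$ be the corresponding value function, to which Proposition~\ref{prop:V} applies. Then $s(W-V)\ge0$ and, with $m=zM(a)$,
\[
s\big(W(m)-W(z)\big)\le-cN|a|^2 .
\]
By~\eqref{eq:contr}, and since $m\eta=N(1+O(|a|))$, the function $Y(z)=N\|y\|^2$ satisfies
\[
Y(m)-Y(z)\le-cN|y|^2+CN|a|^2 .
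\]
So $S=c_1\big(s(W-V)+c_2Y\big)$ has the required properties for small $c_1,c_2>0$.

Put $\tilde S=(1+V)^{-\delta}S$. Since $V(m)$ and $V(z)$ are comparable with $N$ and differ by $\Delta$, we get for large $N$
\[
\tilde S(m)-\tilde S(z)\le CN^{-\delta}\Delta-cN^{1-\delta}D\le\Delta-cN^{1-\delta}D .
\]
The left side of~\eqref{eq:R} is thus at most $(1\mp s)\Delta-cN^{1-\delta}D$, and the first term vanishes on $A_\pm(z)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drug}]
Let $e_1,\dots,e_l$ be the vertices of $B$ outside $F$. Write $u=a'+\sum_j(a''_j)^2e_j$ with $a'\in\operatorname{span}F$ and $a''\in\R^l$. The set $A$ of the pairs $a=(a',a'')$ with $u\in B$ is compact, is a neighborhood of $0$, and maps onto $B$. Moreover, $-\mu\cdot u\ge c|a''|^2$.

For a positive vector $z$, put $x_i(z)=\log(z_i/\pi_i)$ and $\Lambda(z)=\mu\cdot x(z)$. The matrix $K_{ji}=\pi_iM_{ij}/\pi_j$ is positive and stochastic, $\mu K=\mu$, and $e^{x_j(zM)}=\sum_iK_{ji}e^{x_i(z)}$. Hence $\osc x(zM)\le\osc x(z)$. By Jensen's inequality, $\Lambda(zM)\geq\Lambda(z)$, with a gain of at least $c(\osc x(z))^2$ when this oscillation is bounded.

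Follow the left Perron vector of $M_\ww$ along the word $\ww$. Let $x^j$ be the value of $x$ just after the $j$-th dose $u_j$, with indices taken cyclically. The oscillations of the $x^j$ are uniformly bounded, so
\[
\log\rho(M_\ww)\ge c\sum_j\big(|a_j''|^2+(\osc x^j)^2\big),\qquad \osc u_j\le\osc x^j+\osc x^{j-1}.
\]
Since $\mu\cdot a'=0$, we have $|a'|\le C(\osc u+|a''|^2)$. Hypothesis~\ref{hyp:main} follows.

As $z\eta\ge e^{\Lambda(z)}$ and no control decreases $\Lambda$, we have $V\ge e^\Lambda$. If $\dim F=d-1$ and $z$ is close to $\pi$, the dose $u_i=x_i(z)-\Lambda(z)$ is admissible and sends $z$ to $e^{\Lambda(z)}\pi$. Thus $V=e^\Lambda$ near $\pi$, and $Q=\eta\eta^T-\diag(\eta_i/\pi_i)$.
\end{proof}

\section{Reduction to dimension one}\label{sec:red}

Let $R$ be $R_+$ or $R_-$, and let $K,x_*\ge1$. We say that a function $u$ on $\ZZ_+^d$ is \emph{regular with profile} $f\in C^3([x_*,\infty))$ if
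\[
f'>0,\qquad x|f''|+x^2|f'''|\le Kf',\qquad u=f(R)\text{ on }\{R\ge x_*\},
\]
and $|u-f(x_*)|\le Kf'(x_*)$ on $\{R<x_*\}$. For example, $f(R\vee1)$ is regular when $f$ satisfies the two inequalities on $[1,\infty)$. Note that $f'(x')/f'(x)\le\max(x'/x,x/x')^K$.

\begin{lemma}\label{lem:key}
Given $K$ and $x_*$, there are $C$ and $x_0$ with the following property. Let $u$ be regular for $R_\pm$ with profile $f$, let $\eps\in[0,1]$, and suppose that $x:=R_\pm(e^{-\eps}z)\ge x_0$. Then, for all $a\in A_\pm(z)$,
\[
\pm\big(P^a_\eps u(z)-f(x)-\Gc f(x)\big)\le C\,(x^{-\delta}+\eps)\,f'(x).
\]
\end{lemma}

\begin{proof}
Write $e^{-\eps}z=N(\pi+y)$, $D=|y|^2+|a|^2$, $m=e^{-\eps}zM(a)$, and
\[
\varrho=N^{5/6}D+N^{-\delta}+\eps .
\]
The quantity $D$ is bounded, and $\sqrt D\le\sqrt ND+N^{-1/2}=O(\varrho)$. We have $Z_1=m+\xi$, where $\xi$ is centered, $\E|\xi|^r\le C_rN^{r/2}$, and the covariance of $\xi$ is $N(\Sigma+O(\sqrt D+\eps))$. Also $m\eta=N(1+O(\sqrt D))$, and the $y$-coordinate of $m$ is $O(\sqrt D)$.

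Extend $q_S$ to $\R^d$ in the same way as $q$. For $z'=N'(\pi+y')$, Proposition~\ref{prop:V} and Lemma~\ref{lem:S} give $R_\pm(z')=\tilde R(z')+O(N'|y'|^3)$, where
\[
\tilde R(z')=N'+\frac{q(z')}{N'}\pm\frac{q_S(z')}{N'(1+N')^\delta}.
\]
The gradient of $\tilde R$ at $m$ is $\eta+O(\sqrt D)$, and its Hessian at $m$ is $N^{-1}(Q+O(\sqrt D+N^{-\delta}))$. Its third derivatives are $O(N^{-2})$ at the points of $\R_+^d$ of size comparable with $N$. Hence $\zeta=R_\pm(m+\xi)-R_\pm(m)$ satisfies
\[
\zeta=\xi\,\nabla\tilde R(m)+\tfrac12\,\xi\,\nabla^2\tilde R(m)\,\xi^T+O\big(ND^{3/2}+|\xi|^3N^{-2}\big).
\]
This is Taylor's formula when $|\xi|\le cN$. Otherwise it is trivial, because $|\zeta|\le C|\xi|$.

Taking expectations gives $\E\zeta=b\kappa+O(ND^{3/2}+\varrho)$. We also have $|\E\zeta|\le C\sqrt N$, and $\min(\sqrt N,ND^{3/2})\le N^{5/6}D$. Next, the $L^2$ norms of $\zeta$ and $\xi\eta$ are $O(\sqrt N)$, and that of $\zeta-\xi\eta$ is $O(\sqrt{ND}+1+ND^{3/2})$. We conclude that
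\begin{equation}\label{eq:zeta}
\E\zeta=b\kappa+O(\varrho),\qquad \E\zeta^2=N\big(2b+O(\varrho)\big).
\end{equation}

Let $x'=R_\pm(m)$. Both $x$ and $x'$ are comparable with $N$ and equal to $N(1+O(\varrho))$. We expand $u(Z_1)=f(x'+\zeta)$ to second order on the event $\{|\zeta|\le x'/2\}$. The complement has probability $O(N^{-r})$ for every $r$, and on it $|u(Z_1)-f(x')|/f'(x)$ is bounded by a polynomial in $N$ and $|\xi|$. By~\eqref{eq:zeta},
\begin{align*}
P_\eps^au(z)&=f(x')+f'(x')\E\zeta+\tfrac12f''(x')\E\zeta^2+O(N^{-1/2})f'(x)\\
&=f(x')+\Gc f(x)+O(\varrho)f'(x).
\end{align*}
Finally, $\pm(f(x')-f(x))\le-cN^{1-\delta}Df'(x)$ by~\eqref{eq:R}. Since $1-\delta>5/6$, this absorbs the term $N^{5/6}D$ of $\varrho$ for large $N$.
\end{proof}

We shall often use that $\Gc x^p=bp(p-\theta)x^{p-1}$.

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:K}}

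Here $\eps=0$. All the arguments apply to $P^{\ab}$ as well as to $T$.

If $\theta<0$, the function $f(x)=-x^{\theta/2}$ is increasing and $\Gc f=\frac b2|\theta|f'$. By Lemma~\ref{lem:key}, for large $x_0$ the function
\[
u=\Big(1-\big((R_-\vee1)/x_0\big)^{\theta/2}\Big)^+
\]
satisfies $P^{\ab}u\ge u$. Since $u\le\one_E$, we get $\P_z^{\ab}(\tau=\infty)\ge u(z)$. With~\eqref{eq:p0}, this proves (iii). We now assume that $\theta\ge0$.

\medskip\noindent\textsl{Step 1: super- and subharmonic functions.} Take $0<\gamma<\delta$, with $\gamma<\theta$ if $\theta>0$, and put
\[
\varphi_\pm(x)=x^\theta\pm\tfrac12x^{\theta-\gamma}\quad(\theta>0),\qquad\varphi_\pm(x)=\log x\mp\tfrac12x^{-\gamma}\quad(\theta=0).
\]
On $[1,\infty)$ we have $\varphi_\pm'\asymp x^{\theta-1}$ and $\pm\Gc\varphi_\pm\le-cx^{\theta-\gamma-1}$, which dominates the error in Lemma~\ref{lem:key}. For $x_0$ large, and then $k$ large, set
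\[
H_+=\big(\varphi_+(R_+\vee1)+k\big)\one_E,\qquad H_-=\big(\varphi_-(R_-\vee1)-\varphi_-(x_0)\big)^+ .
\]
Then $H_+\ge1$ on $E$, and
\begin{equation}\label{eq:H}
\pm\big(P^aH_\pm(z)-H_\pm(z)\big)\le-c|z|^{\theta-\gamma-1}\qquad\text{if }H_\pm(z)>0\text{ and }a\in A_\pm(z).
\end{equation}
Indeed, this follows from Lemma~\ref{lem:key} when $R_\pm(z)\ge x_0$. On the finite set $E\cap\{R_+<x_0\}$, it follows from $P^aH_+(z)\le C+k(1-p_0^{|z|})$. Both $H_+$ and $H_-$ are equivalent to $V^\theta$ at infinity if $\theta>0$, and to $\log|z|$ if $\theta=0$.

\medskip\noindent\textsl{Step 2: barriers for $\theta>0$.} Fix $\omega\in(0,1/4)$ and define
\[
\Psi_\pm(v)=\frac{(1\pm2\omega)^\theta}{\Gamma(1+\theta)}\int_0^v\exp\big(-\psi_\pm(r^{1/\theta})\big)\,dr ,
\]
where the $\psi_\pm$ are smooth, nondecreasing and null at $0$. The choice $\psi_\pm(r)=(1\pm\omega)r$ would give $\Psi_-(\infty)<1<\Psi_+(\infty)$. Modifying it far from $0$, we can therefore find $r_\omega$ and $\psi_\pm$ such that:
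\begin{itemize}
\item $\psi_+'=1+\omega$ on $[0,2r_\omega]$, $\psi_+$ is eventually constant, and $\Psi_+(r_\omega^\theta)\ge1$;
\item $\psi_-'\le1-\omega$, $\psi'_-(r)=(1+\theta)/r$ for large $r$, and $\Psi_-\le1$.
\end{itemize}
These conditions imply that $v|\Psi_\pm''|+v^2|\Psi_\pm'''|\le C\Psi_\pm'$, and that
\begin{equation}\label{eq:PsiPhi}
\Psi_-\ge(1-2\omega)^\theta\Phi,\qquad \min(1,\Psi_+)\le(1+2\omega)^\theta\Phi .
\end{equation}
Let $B^\pm_t=\Psi_\pm(H_\pm/(bt)^\theta)$. These functions are regular, uniformly in $t\ge1$, and we call their profiles $f_t$. With $x=R_\pm(z)$, $v=H_\pm(z)/(bt)^\theta$ and $r=v^{1/\theta}$, a direct computation gives
\begin{align*}
\Gc f_t(x)&=\Psi_\pm'(v)\Big(\frac{\Gc\varphi_\pm(x)}{(bt)^\theta}-\frac{\theta v}{t}\,\psi_\pm'(r)\,(1+o(1))\Big),\\
f_{t+1}(x)-f_t(x)&=-\Psi'_\pm(v)\,\frac{\theta v}{t}\,\big(1+O(1/t)\big).
\end{align*}
Here $o(1)$ refers to $x\to\infty$ and is uniform in $t$. The error in Lemma~\ref{lem:key} is again absorbed by the term containing $\Gc\varphi_\pm$. So there are $x_1$, $t_1$ and $c_\omega>0$ such that, for $x\ge x_1$ and $t\ge t_1$,
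\begin{align}
P^aB_t^+(z)&\le B_{t+1}^+(z)-\frac{c_\omega}{t}B_t^+(z)&&\text{if }a\in A_+(z)\text{ and }r\le2r_\omega,\label{eq:up}\\
P^aB_t^-(z)&\ge B^-_{t+1}(z)&&\text{if }a\in A_-(z).\label{eq:low}
\end{align}
For each of the finitely many $z$ with $x<x_1$, we have, uniformly in $a$,
\[
(bt)^\theta\big(P^aB^\pm_t-B^\pm_{t+1}\big)(z)\xrightarrow[t\to\infty]{}\Psi_\pm'(0)\big(P^aH_\pm-H_\pm\big)(z).
\]
By~\eqref{eq:H}, the inequalities \eqref{eq:up} and \eqref{eq:low} hold at these points too, after increasing $t_1$. (The second one is trivial where $H_-=0$.)

Since $B^-_{t_1}\le\one_E$, induction gives $w_n\ge B^-_{t_1+n}$. Choose $L$ with $LB^+_{t_1}\ge\one_E$, and put $L_t=1+L(t_1/t)^{c_\omega}$. We claim that $w_n\le L_tB^+_t$ for $t=t_1+n$. In the induction step, either $B^+_{t+1}(z)\ge1$ and there is nothing to prove, or $r\le2r_\omega$. In the second case, \eqref{eq:up} and $B_t^+\ge B_{t+1}^+$ give
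\[
w_{n+1}(z)\le L_t(1-c_\omega/t)B^+_{t+1}(z)\le L_{t+1}B_{t+1}^+(z).
\]
We now use~\eqref{eq:PsiPhi} and the concavity of $\Phi$, and let $\omega\to0$. Uniformly in $z$,
\begin{equation}\label{eq:sandwich}
(1-o(1))\,\Phi\Big(\frac{H_-(z)}{(bn)^\theta}\Big)\le w_n(z)\le(1+o(1))\,\Phi\Big(\frac{H_+(z)}{(bn)^\theta}\Big).
\end{equation}

\medskip\noindent\textsl{Step 3: bounds for $\theta=0$.} Here $s=1$, so $A_+(z)=A$. Let $\sigma$ be the first time at which $Z=0$ or $|Z|\ge n^{1-\gamma}$. Under any control, \eqref{eq:H} gives $\E\sigma\le CH_+(z)n^{1-\gamma^2}$ and $\E H_+(Z_\sigma)\le H_+(z)$. Hence, for large $n$,
\[
w_n(z)\le\frac{H_+(z)}{(1-\gamma)\log n-C}+CH_+(z)n^{-\gamma^2}.
\]

For the lower bound, let $L=n\log n$ and $f=-\log(e^{-\varphi_-}+1/L)$. Then $f'=\chi\varphi_-'$ with $\chi=L/(L+e^{\varphi_-})$, and $f(R_-\vee1)$ is regular uniformly in $L$. Moreover,
\[
\Gc f=\chi\,\Gc\varphi_--bx(\varphi_-')^2\chi(1-\chi)\ge\chi\,\Gc\varphi_--C/L .
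\]
By Lemma~\ref{lem:key}, for a large $x_1$ independent of $L$, the function $u_L=(f(R_-\vee1)-\varphi_-(x_1))^+$ satisfies $P^{\ab}u_L\ge u_L-C/L$. Since $u_L\le(\log L)\one_E$, we get $w_n\log L\ge u_L-C/\log n$. As $n\to\infty$, $u_L$ converges to a function which is equivalent to $\log|z|$ at infinity.

\medskip\noindent\textsl{Step 4: identification of the limit.} Put $g_n=\Gamma(1+\theta)(bn)^\theta w_n$ if $\theta>0$, and $g_n=w_n\log n$ if $\theta=0$. Let $\overline h=\limsup g_n$ and $\underline h=\liminf g_n$. By Steps 2 and 3, where $\gamma$ can be taken arbitrarily small, $g_n\le CH_+$, and both $\overline h$ and $\underline h$ have the announced behavior at infinity. Since $g_{n+1}=(1+o(1))Tg_n$, dominated convergence and Dini's theorem give $\overline h\le T\overline h$ and $\underline h\ge T\underline h$.

The function $\underline h$ is positive on $E$. Otherwise, a zero of maximal size would contradict $\underline h\ge T\underline h$ and~\eqref{eq:p0}. Suppose that $L:=\sup_E\overline h/\underline h>1$. This supremum is attained on a finite set, in which we take $z$ of maximal size. Choose $a$ optimal in $T\overline h(z)$ if $s=1$, and in $T\underline h(z)$ if $s=-1$. In both cases,
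\[
\overline h(z)\le P^a\overline h(z)\le LP^a\underline h(z)\le L\underline h(z)=\overline h(z).
\]
So $\overline h=L\underline h$ on the support of $P^a(z,\cdot)$, which contains a larger state by~\eqref{eq:p0}. This is a contradiction. Hence $g_n$ converges to a function $h$ with $Th=h$, and the same comparison proves uniqueness. The uniformity in (i) follows from~\eqref{eq:sandwich}, since $H_\pm/h\to1$ at infinity. \qed

\subsection{Proof of Theorem~\ref{thm:QSD}}

With $R=R_\pm(z)$, we have $R_\pm(e^{-\eps}z)=R\exp(-\eps+O(\eps R^{-\delta}))$. So Lemma~\ref{lem:key} gives, for $p>0$, $z\in E$ and $a\in A_\pm(z)$,
\begin{equation}\label{eq:mom}
\pm\Big(P^a_\eps R_\pm^p(z)-(1-p\eps)R^p-bp(p-\theta)R^{p-1}\Big)\le C_p(R^{-\delta}+\eps)(R^{p-1}+\eps R^p).
\end{equation}
For bounded $R$ this inequality is trivial.

\medskip\noindent\textsl{Step 1: lower bound on the rate.} Only the case $\theta>0$ needs a proof. Let $0<p'<p''<p<\theta$. By~\eqref{eq:mom}, there is $x_0$ such that, for small $\eps$, $R_+\ge x_0$ and $a\in A_+(z)$,
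\[
P^a_\eps R_+^p\le(1-p''\eps)R_+^p-cR_+^{p-1}.
\]
Put $H=(R_+^p+k)\one_E$, with $k$ so large that $P^a_\eps H\le H-1$ on $E\cap\{R_+<x_0\}$. Then, for small $\eps$,
\begin{equation}\label{eq:Hup}
P^a_\eps H(z)\le e^{-p'\eps}H(z)\qquad\text{for all }z\text{ and all }a\in A_+(z).
\end{equation}
Indeed, the gap between $p''$ and $p'$ gives this for $R_+$ above a constant, and the margins $cR_+^{p-1}$ and $1$ give it on the remaining finite set. Hence $\P_z^\alpha(\tau>n)\le Ce^{-p'\eps n}$ whenever $\alpha_n\in A_+(Z_n)$ for all $n$, and so $\lambda(\eps)\ge p'\eps$.

\medskip\noindent\textsl{Step 2: upper bound on the rate.} Let $\theta^+<p<p'$ and $f(x)=x^p/(1+v)$, where $v=(\eps^2x)^p$. The bounded function $u=f(R_-\vee1)$ is regular uniformly in $\eps$, and
\[
xf'\le pf,\qquad\Gc f=bf'\Big(p-\theta-\frac{2pv}{1+v}\Big).
\]
For a small constant $c_1$, we have $\Gc f\ge cf'$ when $v\le c_1$, and $f'\le C\eps^2f$ when $v>c_1$. By Lemma~\ref{lem:key}, there is $x_1$ such that, for small $\eps$, $R_-(z)\ge x_1$ and $a\in A_-(z)$,
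\[
P^a_\eps u(z)\ge\big(e^{-p'\eps}+c\eps\big)u(z)+cf'(x)\one_{\{v\le c_1\}},\qquad x=R_-(e^{-\eps}z).
\]
The sum $c\eps u(z)+cf'(x)\one_{\{v\le c_1\}}$ exceeds $p'\eps f(x_1)$. The first term ensures this for $R_-(z)$ above a constant, and the second one below it. So $\tilde H=(u-f(x_1))^+$ satisfies
\begin{equation}\label{eq:Hlow}
P^a_\eps\tilde H(z)\ge e^{-p'\eps}\tilde H(z)\qquad\text{for all }z\text{ and all }a\in A_-(z).
\end{equation}
The function $\tilde H$ is bounded, null at $0$, and positive outside a finite set. With~\eqref{eq:p0}, this gives $\P^\alpha_z(\tau>n)\ge ce^{-p'\eps n}$ whenever $\alpha_n\in A_-(Z_n)$ for all $n$. Hence $\lambda(\eps)\le p'\eps$.

\medskip\noindent\textsl{Step 3: existence of a QSD.} We use a pair of Lyapunov functions, as in~\cite{CV}. Fix a small $\eps$, and let $P$ be the restriction of $P^{\ab}_\eps$ to $E$. For large $J$, the function $G_0=\sum_{j\le J}P^j\tilde H$ is bounded and positive on $E$, and $PG_0\ge e^{-p'\eps}G_0$. For integers $r\ge p'+1$, Lemma~\ref{lem:key} gives $PR_+^r\le(e^{-r\eps}+o(1))R_+^r$ at infinity. Hence
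\[
PR_+^r\le e^{-(p'+1/2)\eps}R_+^r+C_rG_0 .
\]
For large constants $L_r$, consider the probability measures $\nu$ on $E$ such that $\nu(R_+^r)\le L_r\nu(G_0)$ for all these $r$. They form a non-empty compact convex subset of $\ell^1(E)$, which is stable under the continuous map $\nu\mapsto\nu P/\nu P\one_E$. Schauder's theorem gives a QSD with all moments finite. For any such QSD, integrating~\eqref{eq:Hup} and~\eqref{eq:Hlow} shows that $\lambda_\eps/\eps\to\theta^+$.

\medskip\noindent\textsl{Step 4: the limit law.} Write $\nu=\nu_\eps$ and $X=\eps V/b$. By~\eqref{eq:p0}, for every fixed $r$,
\[
\nu(|z|\le r)\le p_0^{-r}(1-e^{-\lambda_\eps})=O(\eps).
\]
We integrate both inequalities~\eqref{eq:mom} against $\nu$, multiply by $\eps^{p-1}b^{-p}$, and use $R_\pm/V=1+O(|z|^{-\delta})$. Splitting the errors at $|z|=r$, and letting $\eps\to0$ and then $r\to\infty$, we obtain for every $p>0$
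\begin{equation}\label{eq:rec}
(p-\theta^+)\,\nu(X^p)-p(p-\theta)\,\nu(X^{p-1})=o(1)\big(1+\nu(X^{p-1})+\nu(X^p)\big).
\end{equation}
For large $p$, H\"older's inequality shows that $\nu(X^p)$ stays bounded. So the moments $m_p$ of any limit law of $X$ satisfy $(p-\theta^+)m_p=p(p-\theta)m_{p-1}$ for $p\ge1$, with $m_0=1$.

If $\theta\le0$, this reads $m_p=(p-1+\kappa)m_{p-1}$, which characterizes the Gamma law of shape $\kappa$. If $\theta>0$, it reads $m_p=pm_{p-1}$ for $p\ne\theta$, and this extends to $p=\theta$ by continuity from the right. When $\theta=1$, this continuity requires that the limit have no atom at $0$. That holds because~\eqref{eq:rec} with $p=1/2$ bounds $\nu(X^{-1/2})$. The limit is thus exponential.

Finally, \eqref{eq:S} gives $PS\le S-cN|y|^2+C\sqrt N$. Integrating, we get $\nu(N|y|^2)=O(\eps^{-1/2})$. By the Cauchy--Schwarz inequality, $\eps\,\nu(|z-V(z)\pi|)\le C\eps\,\nu(N|y|)=O(\eps^{1/4})$. \qed

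\subsection{Proof of Theorem~\ref{thm:aper}}

The idea is that the controller has many almost optimal futures, and gains an amount of order $\sqrt N$ each time the noise is used to choose between two of them.

The products $M_\ww$ are bounded. So $V(z)=\sup_\ww|zM_\ww|$, where the empty word is allowed, is a supremum of bounded nonnegative linear forms. It is comparable with $|z|$, and $V(zM(a))\le V(z)$.

\medskip\noindent\textsl{Step 1: extremal words.} For each $n$, some word of length $n$ has $\|M_\ww\|\ge1$, and all its factors then have norm at least $c$. By compactness, there is a minimal subshift $X\subset A^\ZZ$ all of whose words satisfy $\|M_\ww\|\ge c$. It is infinite, since a periodic point would give $\rho(M_\ww)=1$.

By Birkhoff's contraction theorem, the cones $\R_+^dM(x_{-\ell})\cdots M(x_{-1})$ shrink to a ray $\pi(x)$, at a uniform rate $\vartheta^\ell$ with $\vartheta<1$. The function
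\[
x\mapsto\log\big(V(\pi(x)M(x_0))/V(\pi(x))\big)
\]
is continuous and nonpositive on $X$, and has bounded Birkhoff sums. By minimality, it vanishes. Hence, if $\uu a$ is a word of $X$ with $|\uu|=\ell$,
\begin{equation}\label{eq:calib}
V(mM(a))\ge(1-C\vartheta^\ell)V(m)\qquad\text{for all }m\in\R_+^dM_\uu .
\end{equation}

\medskip\noindent\textsl{Step 2: a tree of choices.} Let $N$ be large, $n=\lfloor N^{3/4}\rfloor$, and let $\ell$ be the least integer with $\vartheta^\ell\le N^{-2}$. Call a word of length at most $n$ \emph{good} if its factors of length at most $\ell+1$ occur in $X$. By~\eqref{eq:calib}, good words satisfy $\|M_\ww\|\asymp1$.

There are at least $\exp(N^{3/4-o(1)})$ good words of length $n$. This is clear if $X$ has positive entropy. Otherwise, consider the graph whose vertices and edges are the words of $X$ of lengths $\ell$ and $\ell+1$. It has $N^{o(1)}$ vertices, is strongly connected, and is not a cycle because $X$ is infinite. So some vertex carries two closed paths of length $N^{o(1)}$ with different first edges, and these can be concatenated freely.

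We now use a standard counting argument~\cite{EH}. The \emph{rank} of a node in the prefix tree of these words is the largest height of a subdivided complete binary tree below it. At each node, mark a child of maximal rank. Moving to an unmarked child lowers the rank, so a tree of rank $k$ has at most $(n|A|+1)^k$ leaves. Our tree therefore has rank at least $N^{3/4-o(1)}$. Keeping one branching in every $\ell$, we obtain an initial word, followed by a complete binary tree of height at least $N^{2/3}$ whose edges are words, such that:
\begin{itemize}
\item the initial word and all edges have length at least $\ell$;
\item the two edges leaving a node start with different letters;
\item the concatenation along every branch is good.
\end{itemize}

\medskip\noindent\textsl{Step 3: doubling the population.} Start from a population of size $N$ and apply the initial word. At each node, with current population $z$, apply the edge $\vv$ which maximizes $V(zM_\vv)$. Let $Y_j$ be this maximum at the $j$-th node, so that $Y_j\asymp|z|$. After the edge $\vv$, the population is $m+\xi$, where $m=zM_\vv$, $\xi$ is centered, and $\E|\xi|^2\le C|\vv||z|$. The same bound for the initial word shows that $Y_0\ge c_1N$ with probability $1-O(N^{-1/4})$.

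Let $\vv_0,\vv_1$ be the next two edges. By~\eqref{eq:calib},
\[
(1-CN^{-5/4})Y_j\le V(mM_{\vv_i})\le Y_j,\qquad i=0,1 .
\]
Choose column vectors $g_i\ge0$ defining linear forms which lie below $V$ and agree with it at $mM_{\vv_i}$, and put $h_i=M_{\vv_i}g_i$. Then
\[
Y_{j+1}\ge(1-CN^{-5/4})Y_j+\max_i\xi h_i,\qquad |Y_{j+1}-Y_j|\le C|\xi|+CN^{-5/4}Y_j .
\]
The $h_i$ have norms bounded below and lie in two different cones $M(a)\R_+^d$. Hence $|h_0-h_1|\ge c$.

Fix a large constant $K$, and suppose that $c_1N/2\le Y_j\le KN$. By Chebyshev's inequality, the population before the last generation of the edge $\vv$ has size at least $cN$ with probability at least $1/2$. On this event, the last generation adds to $\xi(h_0-h_1)$ a centered sum of independent terms, with variances bounded below and bounded fourth moments. Therefore
\[
\E\max_i\xi h_i=\tfrac12\E|\xi(h_0-h_1)|\ge c\sqrt N .
\]
So, until $(Y_j)$ leaves $[c_1N/2,KN]$, its drift is at least $c\sqrt N$ per step, and the predictable variation of its martingale part is at most $CNn\le CN^{7/4}$. By Doob's inequality, this martingale stays below $c_1N/2$ in absolute value with probability $1-O(N^{-1/4})$. Since $N^{2/3}\sqrt N\gg N$, the sequence $(Y_j)$ then exceeds $KN$ before the end of the tree. For large $K$, the population has at least doubled at that time.

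We restart the procedure from the new population, and repeat. The failure probabilities are summable along a sequence of sizes which at least doubles. Hence survival has positive probability from every large state, and from every state of $E$ by~\eqref{eq:p0}. \qed

\end{document}
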